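\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}

\numberwithin{equation}{section}

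\begin{document}

\title[Ulrich bundles on threefold scrolls]{Ulrich bundles of rank one and two on threefold scrolls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fania, Lelli-Chiesa and Pons-Llopis on Ulrich bundles of rank one and two on three-dimensional scrolls. We also correct its lists of Ulrich line bundles for scrolls over the plane and over the quadric.
\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $\cG$ on a projective variety $X\subset\PP^N$ is \emph{Ulrich} if $\cG(-j)$ has no cohomology for $1\le j\le\dim X$. The notion comes from commutative algebra \cite{Ulr84}, and its geometric study began with the work of Eisenbud, Schreyer and Weyman on Chow forms \cite{ESW03}. A basic problem is to find the Ulrich bundles of smallest rank on a given variety; see \cite{Bea18} for a survey.

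Fania, Lelli-Chiesa and Pons-Llopis \cite{FLP} studied this problem for the threefold scrolls in $\PP^5$, classified in \cite{Ott92}, and for scrolls of low degree over $\PP^2$, the quadric $\cQ^2$ and the Hirzebruch surface $\FF_1$. Their methods have since been applied to other polarizations \cite{Hoc} and to other scrolls over Hirzebruch surfaces \cite{FF24}. The purpose of this note is to give a simpler proof of their main result \cite[Theorem 0.1]{FLP}, in the following form.

\begin{thm}\label{main}
Let $X=\PP(\cE)$ be a three-dimensional scroll over a smooth surface $S$, of degree $d$ with respect to the tautological bundle $\xi$.
\begin{enumerate}
\item Let $X\subset\PP^5$ be the scroll over a $K3$ linear section $S$ of $\GG(1,5)$. If $\Pic S=\ZZ H$, there is no Ulrich line bundle on $X$. If $\Pic S=\ZZ H\oplus\ZZ C$ with $H^2=C^2=14$ and $H\cdot C=16$, there are exactly two.
\item A Palatini scroll has exactly $54$ Ulrich line bundles. They form six orbits under permutations of the exceptional divisors of the cubic surface $S$.
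\item Let $S=\PP^2$ and $3\le d\le12$. There are exactly two Ulrich line bundles if
\[
(c_1(\cE),c_2(\cE))\in\{(2,1),\,(3,3),\,(4,6),\,(4,10),\,(5,15)\},
\]
and none otherwise.
\item Let $S=\cQ^2$. There are always at least two Ulrich line bundles. If $c_1(\cE)=(3,3)$ and $8\le d\le11$, there are exactly two, unless $c_2(\cE)=9$ and $H^0(\cE(-1,-1))=0$, in which case there are four.
\item Let $S=\FF_1$, $c_1(\cE)=3C_0+5f$ and $c_2(\cE)\in\{10,11\}$. There is no Ulrich line bundle.
\end{enumerate}
The scrolls in \textup{(1)} and \textup{(2)}, and all scrolls over $\PP^2$, $\cQ^2$ or $\FF_1$, carry $\mu$-stable Ulrich bundles of rank two.
\end{thm}

We refer throughout to the 2018 arXiv version of \cite{FLP}. The numerical hypotheses in (3)--(5) are those used in Propositions 5.1 and 5.3 there and in their proofs; they are left implicit in its Theorem 0.1. Even under these hypotheses two assertions of that theorem are false, and we have corrected them. The pair $(3,3)$ is missing from its item (3). Its item (4) says that Ulrich line bundles exist only for $c_2(\cE)=9$, and that there are then exactly two. Counterexamples are given in Remarks \ref{rmkP2} and \ref{rmkQ}.

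The proof rests on two observations. The first is that a line bundle $2\xi+D$, with $\cO_S(D)$ acyclic and of the right degree, fails to be Ulrich only if $X$ contains a surface birational to $S$ whose degree is less than the sectional genus of $X$. Such surfaces are easy to exclude. This replaces the Brill--Noether theory and the stability of Lazarsfeld--Mukai bundles used in \cite{FLP} over the $K3$ surface, and the descriptions of $\cE$ taken from classification results over $\PP^2$. The second is that a twisted pullback from $S$ can be destabilized in only two ways, as one sees on a fibre of the scroll. Thus one construction gives the stable bundles in all five cases, without comparing second Chern classes and without a modular family on $X$. In addition, on the Palatini scroll the $27$ lines take the place of an enumeration of divisor classes.

The bundles that we pull back are not new. They are due to Casnati \cite{Cas17} on the rational surfaces and to Faenzi \cite{Fae19} on $K3$ surfaces, and the idea of pulling them back is that of \cite{FLP}. We include their construction, so no existence theorem for Ulrich bundles is assumed.

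Section \ref{prelim} fixes notation and states the general results that we quote. Section \ref{gen} contains the arguments common to all cases. Sections \ref{K3}, \ref{Pal} and \ref{rat} apply them to the $K3$ scroll, the Palatini scroll and the remaining scrolls.

\section{Notation and Preliminaries}\label{prelim}

The ground field is $\CC$. A sheaf, or a divisor class, is \emph{acyclic} if all its cohomology groups vanish.

\begin{dfn}
A \emph{scroll} over a smooth projective surface $S$ is the bundle $\pi\colon X=\PP(\cE)\to S$ of rank one quotients of a rank two bundle $\cE$, polarized by $\xi=\cO_{\PP(\cE)}(1)$, which is assumed very ample.
\end{dfn}

We put $A=c_1(\cE)$ and $K=K_S$, and we omit $\pi^*$ in front of divisors. Then $\Pic X=\ZZ\xi\oplus\Pic S$, $K_X=-2\xi+A+K$, and $\xi^2\cdot D=A\cdot D$ for $D\in\Pic S$. The degree $d$ and the sectional genus $g$ of $X$ are given by
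\[
d=A^2-c_2(\cE),\qquad 2g-2=A\cdot(A+K).
\]
The bundle $\cE$ is ample and globally generated. In particular $A$ is ample, and $A\cdot\Gamma\ge2$ for every smooth rational curve $\Gamma\subset S$. By \cite[Exercise III.8.4]{Har77},
\begin{equation}\label{push}
R\pi_*\cO_X(j\xi)=\cE,\quad\cO_S,\quad0,\quad\cO_S(-A)[-1]\qquad\text{for }j=1,\,0,\,-1,\,-2.
\end{equation}

\begin{prop}[{\cite[\S2]{ESW03}, \cite[Theorem 2.9]{CHGS12}}]\label{basic}
An Ulrich bundle $\cG$ on $X$ has $h^0(\cG)=d\cdot\rk\cG$. If it has rank two and is not $\mu$-stable, it is an extension of two Ulrich line bundles.
\end{prop}

By Serre duality, a line bundle $L$ is Ulrich if and only if its \emph{companion} $K_X+4\xi-L$ is.

\begin{prop}[{Serre construction, \cite[Theorem 5.1.1]{HL}}]\label{serre}
Let $L,M\in\Pic S$ and let $Z\subset S$ be a finite set. Suppose that any section of $K+M-L$ vanishing at all points of $Z$ but one vanishes on $Z$. Then there is an extension $0\to\cO_S(L)\to\cV\to\cI_Z(M)\to0$ with $\cV$ locally free.
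\end{prop}

\begin{prop}[{\cite[Theorem 0.1]{Muk84}}]\label{mukai}
The moduli space of simple sheaves on a $K3$ surface is smooth. Thus any first order deformation of such a sheaf extends to a flat family over a smooth curve.
\end{prop}

\section{Generalities}\label{gen}

Let $\cF$ be a vector bundle on $S$. Formula \eqref{push} and the projection formula give at once the criterion of \cite[Theorem 2.4]{FLP}:
\begin{equation}\label{pull}
\pi^*\cF\otimes\xi\text{ is Ulrich}\iff\cF\text{ and }\cF(-A)\text{ are acyclic.}
\end{equation}
For line bundles we use the following sharper form of \cite[Corollary 2.2]{FLP}.

\begin{prop}\label{lines}
The Ulrich line bundles on $X$ are those of the following two types, together with the companions $A+K-D$ of those of type \textup{(2)}.
\begin{enumerate}
\item $\xi+D$, where $D$ and $D-A$ are acyclic. In this case $A\cdot D=g-1$.
\item $2\xi+D$, where $D$ is acyclic, $A\cdot D=g-1-d$, and $|\xi+D|=\emptyset$.
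\end{enumerate}
\end{prop}

\begin{proof}
If $a\xi+D$ is Ulrich, both it and its companion $(2-a)\xi+A+K-D$ have sections, so $0\le a\le2$. For $a=1$ apply \eqref{pull} and the identity $\chi(D)-\chi(D-A)=A\cdot D-(g-1)$.

By \eqref{push}, $2\xi+D$ is Ulrich if and only if $D$ and $\cE(D)$ are acyclic. Suppose that $D$ is acyclic. Then $H^2(\cE(D))=0$, since $\cE(D)$ is a quotient of a sum of copies of $\cO_S(D)$. So $\cE(D)$ is acyclic exactly when $H^0(\cE(D))=H^0(X,\xi+D)$ and $\chi(\cE(D))$ vanish. Riemann--Roch gives $\chi(\cE(D))=2\chi(D)+A\cdot D+d-g+1$.
\end{proof}

\begin{lem}\label{surface}
Let $A\cdot D=g-1-d$. Every member of $|\xi+D|$ has the form $Y+\pi^*R$, where $R\ge0$ is a divisor on $S$, and $Y$ is an integral surface mapping birationally onto $S$, with
\[
\deg Y=g-1-A\cdot R.
\]
\end{lem}

\begin{proof}
The divisor has degree one on the fibres of $\pi$. Hence exactly one component dominates $S$, and it has multiplicity one and degree one over $S$. The other components are preimages of curves. The total degree is $\xi^2\cdot(\xi+D)=d+A\cdot D=g-1$.
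\end{proof}

We turn to rank two. The next construction is that of \cite{Cas17} and \cite{Fae19}. Its last step is a case of Artamkin's smoothing theorem \cite{Art90}, which we verify directly.

\begin{prop}\label{exist}
If $S$ is a del Pezzo or a $K3$ surface, it carries an acyclic vector bundle $\cF$ of rank two with determinant $A+K$.
\end{prop}

\begin{proof}
Let $Z\subset S$ consist of $h^0(A)+1$ general points. No nonzero section of $A$ vanishes at $h^0(A)$ of them, so Proposition \ref{serre} gives a vector bundle $\cV$ in an extension
\begin{equation}\label{ext}
0\to\cO_S(K)\to\cV\to\cI_Z(A)\to0.
\end{equation}
From this we read off $h^0(\cV)=p_g(S)$ and $h^2(\cV)=h^0(\cV(-A))=0$. As $h^0(A)=\chi(A)$ by Kodaira vanishing, also $\chi(\cV)=\chi(\cO_S)-1=p_g(S)$. Hence $h^1(\cV)=0$. On a del Pezzo surface we take $\cF=\cV$.

On a $K3$ surface, $H^0(\cV)$ is spanned by one section $s$. After subtracting a scalar, an endomorphism of $\cV$ kills $s$, and so comes from $\Hom(\cI_Z(A),\cV)=H^0(\cV(-A))=0$. Thus $\cV$ is simple. Choose $p\notin Z$ and a surjection $\cV\to\CC_p$ that does not kill $s$. Its kernel $\cF_0$ is acyclic. Acyclicity is an open condition and $\Pic S$ is discrete, so it suffices to deform $\cF_0$ to a vector bundle.

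Since $\cV=\cF_0^{\vee\vee}$, the sheaf $\cEnd\,\cF_0$ is a subsheaf of finite colength of $\cEnd\,\cV$. So $\cF_0$ is simple, and by Serre duality both $H^2(\cEnd\,\cF_0)=H^2(\cEnd\,\cV)$ and $\Ext^2(\cF_0,\cF_0)$ have dimension one. In local coordinates $x,y$ at $p$, the sheaf $\cF_0\cong\cI_p\oplus\cO$ is the cokernel of $(x,y,0)\colon\cO\to\cO^3$. Hence $\cExt^1(\cF_0,\cF_0)$ is supported at $p$ and $\cExt^2(\cF_0,\cF_0)=0$. The local-to-global spectral sequence gives an exact sequence
\[
\Ext^1(\cF_0,\cF_0)\to H^0(\cExt^1(\cF_0,\cF_0))\to H^2(\cEnd\,\cF_0)\to\Ext^2(\cF_0,\cF_0)\to0,
\]
whose first arrow must therefore be onto. In particular, the local first order deformation $(x,y,\varepsilon)$ comes from a global one.

By Proposition \ref{mukai} the latter extends to a flat family $(\cF_t)$ over a smooth curve $T$ with local parameter $t$. By flatness, near $(p,0)\in S\times T$ the family is the cokernel of a vector congruent to $(x,y,t)$ modulo $t^2$. Such a vector has an isolated zero at $(p,0)$. As $\cF_0$ is locally free away from $p$ and $S$ is proper, $\cF_t$ is locally free for general $t$.
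\end{proof}

\begin{thm}\label{stable}
Let $\cF$ be an acyclic rank two bundle on $S$ with determinant $A+K$. Then $\cG=\pi^*\cF\otimes\xi$ is Ulrich. It is $\mu$-stable unless
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H^0(\cF(-D))\ne0$ for some Ulrich line bundle $\xi+D$ of type \textup{(1)}, or
\item $\cF\cong\cE(\theta)$ for some $\theta\in\Pic S$ with $2\theta=K$.
\end{enumerate}
\end{thm}

\begin{proof}
The bundle $\cF(-A)\cong\cF^\vee(K)$ is acyclic by Serre duality, so $\cG$ is Ulrich by \eqref{pull}. If it is not $\mu$-stable, it has an Ulrich line subbundle $a\xi+D$ with locally free quotient. On a fibre of $\pi$ we get $\cO(a)\subset\cO(1)^2$, so $a$ is $0$ or $1$. If $a=1$, then (a) holds.

If $a=0$, dualizing the inclusion gives a surjection $\pi^*(\cF^\vee(D))\to\xi$. It is the pullback of a map $\varphi\colon\cF^\vee(D)\to\pi_*\xi=\cE$, followed by the tautological quotient. Thus no rank one quotient of a fibre of $\cE$ kills the image of $\varphi$, and $\varphi$ is an isomorphism. So $\cF\cong\cE(\theta)$ with $\theta=A+K-D$, and taking determinants gives $2\theta=K$.
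\end{proof}

\begin{corol}\label{rank2}
Let $S$ be a $K3$ surface, a cubic surface, $\PP^2$ or $\FF_1$. If $X$ has no Ulrich line bundle of type \textup{(1)}, it carries a $\mu$-stable Ulrich bundle of rank two.
\end{corol}

\begin{proof}
Take $\cF$ from Proposition \ref{exist}; we must exclude (b). On the three rational surfaces $K$ is not divisible by two. On a $K3$ surface $\theta=0$, and $\cE$ is not acyclic.
\end{proof}

\section{Scroll over a $K3$ surface}\label{K3}

Here $S$ is a transversal section of $\GG(1,5)\subset\PP^{14}$ by a $\PP^8$, and $\cE$ is the restriction of the globally generated universal bundle of rank two. We use only that $A=H$, $H^2=14$ and $c_2(\cE)=5$, so that $d=9$ and $g=8$.

\begin{prop}
If $\Pic S=\ZZ H$, then $X$ has no Ulrich line bundle. If $\Pic S=\ZZ H\oplus\ZZ C$ with $H^2=C^2=14$ and $H\cdot C=16$, its Ulrich line bundles are $2\xi+H-C$ and $C$. In both cases $X$ carries a $\mu$-stable Ulrich bundle of rank two.
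\end{prop}

\begin{proof}
In both cases $H\cdot D$ is always even, while type (1) requires $H\cdot D=7$. So Corollary \ref{rank2} applies. An acyclic class has $D^2=-4$, which is impossible if $\Pic S=\ZZ H$.

In the second case, write $D=aH+bC$ and $m=\frac12H\cdot D=7a+8b$. Then
\[
\tfrac72D^2=m^2-15b^2.
\]
No class has square $-2$ (reduce modulo $3$), and no nonzero class has square $0$. So every irreducible curve on $S$ has square at least $2$, and hence degree at least $6$ by the Hodge index theorem.

Type (2) requires $D^2=-4$ and $m=-1$, that is, $D=H-C$. This class is acyclic, since $\chi(D)=0$ and the classes $\pm D$ have degree less than $6$. Suppose that $Y+\pi^*R\in|\xi+D|$ as in Lemma \ref{surface}. If $R\ne0$, then $\deg Y=7-H\cdot R\le1$, and $Y$ would be a plane birational to $S$. If $R=0$, the corresponding section of $\cE(D)$ has finitely many zeros. As noted in \cite[Proposition 3.6]{FLP}, this contradicts $c_2(\cE(D))=5-2-4=-1$. Hence $|\xi+D|=\emptyset$.
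\end{proof}

\section{Palatini Scroll}\label{Pal}

As in \cite[\S4]{FLP}, a Palatini scroll is given by a rank two Ulrich bundle $\cE$ on a smooth cubic surface $(S,H)$, with $A=2H$ and $c_2(\cE)=5$. Thus $\cE(-H)$ is acyclic, $K=-H$, $d=7$ and $g=4$.

\begin{prop}
The Ulrich line bundles on $X$ are $2\xi+\ell-H$ and $2H-\ell$, where $\ell$ runs over the $27$ lines of $S$. They form six orbits under permutations of the exceptional divisors. Moreover, $X$ carries a $\mu$-stable Ulrich bundle of rank two.
\end{prop}

\begin{proof}
Type (1) would require $2H\cdot D=3$, so Corollary \ref{rank2} applies. Type (2) requires $H\cdot D=-2$ and $\chi(D)=0$, whence $D^2=0$. Then $D+H$ has degree $1$, $\chi=1$ and $h^2=0$, so it is the class of a line.

Conversely, let $\ell$ be a line. Then $\cO_S(\ell-H)$ is the ideal sheaf of a plane conic, so it is acyclic. The bundle $\cE|_\ell$ is ample of degree two, so it is $\cO_\ell(1)^2$. The sequence
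\[
0\to\cE(-H)\to\cE(\ell-H)\to\cO_\ell(-1)^2\to0
\]
shows that $\cE(\ell-H)$ is acyclic. Hence $2\xi+\ell-H$ is Ulrich, with companion $2H-\ell$. Finally, the $27$ lines form three orbits, of sizes $6$, $15$ and $6$.
\end{proof}

\section{Scrolls over $\PP^2$, $\cQ^2$, $\FF_1$}\label{rat}

On $\PP^2$, let $h$ be the class of a line and write $A=eh$. Then $e\ge2$ and $g-1=e(e-3)/2$.

\begin{prop}
Every scroll over $\PP^2$ carries a $\mu$-stable Ulrich bundle of rank two. For $3\le d\le12$, its Ulrich line bundles are as stated in Theorem \ref{main}\textup{(3)}.
\end{prop}

\begin{proof}
The acyclic classes are $-bh$ with $b=1,2$. Since $e\ge2$, type (1) does not occur, and Corollary \ref{rank2} applies. Type (2) requires $d=g-1+be$. The solutions with $3\le d\le12$ are:
\[
\begin{array}{c|cccccc}
(e,c_2(\cE))&(2,1)&(3,3)&(4,6)&(3,6)&(4,10)&(5,15)\\ \hline
b&2&2&2&1&1&1\\
d&3&6&10&3&6&10\\
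g-1&-1&0&2&0&2&5
\end{array}
\]
No scroll has invariants $(3,6)$. Indeed, its curve section would be a plane cubic, so $X$ would be a hypersurface in $\PP^4$ and would have Picard number one.

In the other five cases we must show that $|\xi-bh|=\emptyset$. Otherwise Lemma \ref{surface} gives a surface $Y$ of degree $g-1-e\deg R>0$. This forces $e\in\{4,5\}$ and $R=0$.

If $e=4$, then $Y$ is a quadric surface, and $(h|_Y)^2=1$ because $Y\to\PP^2$ is birational. But the minimal resolution of $Y$ is $\FF_0$ or $\FF_2$, whose intersection forms are even.

If $e=5$, a general hyperplane section $\Gamma$ of $Y\in|\xi-h|$ is an integral curve of degree $5$. Adjunction gives $2p_a(\Gamma)-2=h\cdot(\xi-h)\cdot\xi=4$. So $p_a(\Gamma)=3$, and $h^0(\cO_\Gamma(1))=3$ by Riemann--Roch. Then $\Gamma$ is a plane quintic and has arithmetic genus $6$, a contradiction.
\end{proof}

On $\cQ^2=\PP^1\times\PP^1$, write $A=(p,q)$. Then $p,q\ge2$.

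\begin{prop}\label{quadric}
Every scroll over $\cQ^2$ carries the Ulrich line bundles $\xi+(-1,q-1)$ and $\xi+(p-1,-1)$, and a $\mu$-stable Ulrich bundle of rank two. If $A=(3,3)$ and $8\le d\le11$, there are further Ulrich line bundles exactly when $c_2(\cE)=9$ and $H^0(\cE(-1,-1))=0$. They are then $2\xi+(-1,-1)$ and $(2,2)$.
\end{prop}

\begin{proof}
A class $D=(\alpha,\beta)$ is acyclic if and only if $\alpha=-1$ or $\beta=-1$. So the first two line bundles are precisely those of type (1). For $A=(3,3)$ we have $g=4$, and type (2) requires $3(\alpha+\beta)=3-d$. In the given range this means $d=9$, that is $c_2(\cE)=9$, and $D=(-1,-1)$. Proposition \ref{lines} now gives the list.

For rank two, take $\cF=\cV$ from \eqref{ext}, with $Z$ a general set of $n=(p+1)(q+1)+1$ points. We exclude both cases of Theorem \ref{stable}, the first as in \cite[\S4]{Cas17}. In (a) we may assume by symmetry that $D=(-1,q-1)$. The class $K-D$ is not effective, and $h^0(A-D)=2p+4\le n$ gives $H^0(\cI_Z(A-D))=0$. So $H^0(\cF(-D))=0$.

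In (b), $Z$ is the zero scheme of a section of $\cF(-K)\cong\cE(1,1)$, and \eqref{ext} gives
\[
h^0(\cE(1,1))=1+(p+3)(q+3)-n=2p+2q+8<2n.
\]
But $\cE(1,1)$ is a fixed bundle, while $Z$ varies in a family of dimension $2n$. So (b) fails for general $Z$.
\end{proof}

On $\FF_1$, let $C_0$ be the section with $C_0^2=-1$ and $f$ a fibre of the ruling, so that $K=-2C_0-3f$.

\begin{prop}
Every scroll over $\FF_1$ carries a $\mu$-stable Ulrich bundle of rank two. If $A=3C_0+5f$ and $c_2(\cE)\in\{10,11\}$, it has no Ulrich line bundle.
\end{prop}

\begin{proof}
For $\alpha\ge0$, the direct image of $\alpha C_0+\beta f$ on $\PP^1$ is $\bigoplus_{i=0}^\alpha\cO(\beta-i)$. Together with Serre duality, this shows that the acyclic classes are
\[
-f,\qquad -C_0+\beta f\quad(\beta\in\ZZ),\qquad -2C_0-2f.
\]
Since $A\cdot f\ge2$, type (1) would force $D=-f$ and $D-A=-2C_0-2f$. Then $A=2C_0+f$ would not be ample. So Corollary \ref{rank2} applies. For the given Chern classes $g=5$ and $d\in\{10,11\}$, so type (2) requires $A\cdot D\in\{-6,-7\}$. But on the acyclic classes $A\cdot D$ equals $-3$, $3\beta-2$ and $-10$.
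\end{proof}

This completes the proof of Theorem \ref{main}. The two remarks below show why its statement differs from that of \cite[Theorem 0.1]{FLP}.

\begin{rmk}\label{rmkP2}
The pair $(3,3)$ is realized by $\cE=T_{\PP^2}$. Here $X\subset\PP^7$ is the flag threefold of degree $6$, whose Ulrich line bundles are well known \cite{CFM18}.

The numerical hypotheses in (3) and (5) cannot be omitted. For every $e\ge5$, the cokernel $\cE$ of a general map $\cO_{\PP^2}^{e-2}\to\cO_{\PP^2}(1)^e$ defines a scroll with $\cE(-2)$ acyclic, so $2\xi-2h$ is Ulrich. For $\cE=\cO_{\FF_1}(C_0+2f)^2$, the line bundle $2\xi-C_0-3f$ is Ulrich.
\end{rmk}

\begin{rmk}\label{rmkQ}
Both alternatives in Proposition \ref{quadric} occur.

(i) \emph{Four line bundles, with $c_2(\cE)=9$.} Two general $2\times3$ matrices $M,N$ of linear forms on $\PP^7$ define a rank two bundle on $\cQ^2$ by
\[
0\to\cO(-1,0)^3\oplus\cO(0,-1)^3\to\cO^8\to\cE\to0.
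\]
It has $c_1=(3,3)$ and $c_2=9$, and $\cE(-1,-1)$ is acyclic. We have
\[
\PP(\cE)=\{(x,u,v)\in\PP^7\times\PP^1\times\PP^1: uM(x)=vN(x)=0\}.
\]
The line $\{M=0\}$ misses the codimension two locus $\{\rk N\le1\}$, and likewise with $M$ and $N$ exchanged. So every nonempty fibre of $\PP(\cE)\to\PP^7$ is a reduced point, and $\xi$ is very ample.

(ii) \emph{Two line bundles, with $c_2(\cE)=7,8,9$.} Let $W\subset\cQ^2$ consist of $k\in\{3,4,5\}$ general points. Proposition \ref{serre} gives a bundle
\[
0\to\cO(1,1)\to\cE\to\cI_W(2,2)\to0
\]
with $c_1=(3,3)$, $c_2=4+k$ and $H^0(\cE(-1,-1))\ne0$. The divisor $Y=\PP(\cI_W(2,2))\in|\xi-(1,1)|$ is a del Pezzo surface of degree $8-k$, and $\xi|_Y=-K_Y$ is very ample. Its sections extend to $\PP(\cE)$ because $H^1(\cO(1,1))=0$. The subsystem $Y+\pi^*|\cO(1,1)|$ has no base points off $Y$. So $|\xi|$ is base point free, and it embeds $Y$ and each fibre of $\pi$. A subscheme of length two lying neither in $Y$ nor in a fibre meets some member of this subsystem in length one. Hence $\xi$ is very ample.
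\end{rmk}

\end{document}
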